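\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\begin{center}
{\Large\bf Inequivalent quantizations of the $N$-particle Calogero model and an explicitly solvable free case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct self-adjoint Calogero Hamiltonians in which the particles can tunnel through each other, for any particle number $N\ge3$ and coupling $g=2\nu(\nu-1)$ with $\frac12<\nu<\frac32$. The 2-parameter family of angular Hamiltonians $M^U$ found by Feh\'er, Tsutsui and F\"ul\"op for $N=3$ is extended to all $N$. The energy is bounded from below precisely if the two Robin parameters of $U$ do not exceed one critical number, which is given in closed form for $N=3$. The `free' case $U=\sigma_1$ is always permissible and tends to the harmonic oscillator as $\nu\to1$, but it is not integrable for $\nu\ne1$. A deformation of it by a unitary representation of the Hecke algebra is explicitly solvable, in every symmetry sector and for every $N$, if $|\nu-1|<1/N$. It also reduces to the oscillator at $\nu=1$, and its levels are linear in $\nu$ and in $N-1$ quantum numbers. For $N\ge4$ the constant $1/N$ is optimal among continuous families of integrable, scale invariant boundary conditions.
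\end{abstract}

\section{Introduction}

In the Calogero model \cite{Cal}, $N$ particles on the line interact through harmonic and inverse square pair forces. With the centre of mass removed and $\hbar=2m=1$, the formal Hamiltonian is
\begin{equation}
H=-\Delta+c^2r^2+\sum_{j<l}\frac{2\nu(\nu-1)}{(x_j-x_l)^2}
\label{1.1}\end{equation}
on $X=\{x\in\bR^N:\sum_j x_j=0\}$, where $r=|x|$ and $c>0$. We assume throughout that
\begin{equation}
N\ge3,\qquad \tfrac12<\nu<\tfrac32,\qquad k:=1-\nu .
\label{1.2}\end{equation}
Both $|x_j-x_l|^{\nu}$ and $|x_j-x_l|^{1-\nu}$ are then square integrable near a pair collision, so a boundary condition must be chosen there.

For $N=3$, Feh\'er, Tsutsui and F\"ul\"op \cite{FTF} described the local boundary conditions that respect permutations and parity. They are labelled by the matrices $U=e^{\ri\alpha}e^{\ri\beta\sigma_1}$, and each gives an angular Hamiltonian $M^U$ with discrete spectrum. Some $U$ are impermissible because the energy is unbounded from below. The `free' case $U=\sigma_1$ is explicitly solvable and tends to the oscillator as $\nu\to1$. The authors left open the exact set of permissible $U$, the extension to $N$ particles, and a construction without separation of variables. They also asked whether their solvable free case has an analogue for general $N$.

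A further family for $N=3$ was studied in \cite{YT}, and the radial boundary conditions for any $N$ in \cite{BGG}. Dasni\`eres de Veigy \cite{Veigy} wrote down the free condition formally for all $N$ and $0<\nu<1$. He found its bosonic and fermionic levels, solved the case $N=3$, noting that the Bethe ansatz fails for mixed symmetry, and treated $N=4$ numerically. The definition of singular many-body operators by factorization, on which Section 3 relies, was explored in \cite{LLP}. For $g=0$, Ohya \cite{Ohya} related the $N$-body collapse to an angular Robin problem. We know of no earlier construction of the family $M^U$ for $N\ge4$.

Our results are the five statements labelled (I)--(V). After fixing the notation in Section 2, we construct $M^U$ in Section 3 for all $N$, $\nu$ and $U$, and prove that its resolvent is compact (I). The same argument gives a Hamiltonian $H^U$ without separation of variables, which is always bounded from below. The estimates needed near multiple collisions are proved in Appendix A. Section 4 determines the permissible $U$ (II). Section 5 shows that the free case tends to the oscillator for every $N$ (III).

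Section 6 answers the question about solvability. For $|\nu-1|<1/N$ we obtain a permutation invariant self-adjoint version of (\ref{1.1}), continuous in $\nu$ and equal to the oscillator at $\nu=1$ (IV). Its levels in the symmetry sector of the Young diagram $\tau$ are
\begin{equation}
E=2c\Bigl[\frac{N-1}{2}+\nu\,n(\tau)+(1-\nu)\,n(\tau')+{\sum_{\square}}'\ell_\square\, m_\square\Bigr],
\qquad m_\square=0,1,2,\dots
\label{1.3}\end{equation}
Here $n(\tau)=\sum_j(j-1)\tau_j$, $\tau'$ is the transposed diagram, $\ell_\square$ is the hook length, and the sum runs over all boxes of $\tau$ except one corner box. The boundary condition differs from $U=\sigma_1$ by terms of order $(\nu-1)^2$. Section 7 shows that such a change is necessary for integrability, and that for $N\ge4$ an integrable family of this kind cannot be continued to $|\nu-1|>1/N$ (V).

The algebraic ingredients of Sections 6 and 7 are not new. Brink and Vasiliev \cite{BV} built formal eigenfunctions of (\ref{1.1}) from solutions of the Knizhnik--Zamolodchikov (KZ) equation, without settling their normalizability. Dunkl \cite{Dunkl} obtained orthogonal eigenfunctions of this kind on the circle. Shelley-Abrahamson \cite{SA} related the corresponding matrix weight to invariant forms for the Hecke algebra, and the continuation from small coupling used in Section 6.2 parallels his construction. The Hecke monodromy of Calogero eigenfunctions goes back to \cite{Opdam,MC}. The unitary representations are Wenzl's \cite{Wenzl}, and the bound $1/N$ has a counterpart for Cherednik algebras \cite{ES}. What we add is the identification of the boundary conditions, the resulting self-adjoint operator on $L^2(X)$ with its complete spectrum, and the optimality statement.

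\section{Separation of variables and wall conditions}
\setcounter{equation}{0}

Write $H=-\pa_r^2-\frac{N-2}{r}\pa_r+c^2r^2+r^{-2}H_\Omega$, where $H_\Omega$ acts on $S^{N-2}$. Suppose that a self-adjoint version of $H_\Omega$ with compact resolvent has been chosen. Each eigenvalue $\lambda$ leads to the radial operator
\begin{equation}
-\frac{d^2}{dr^2}+c^2r^2+\frac{\tilde\lambda-\frac14}{r^2},\qquad
\tilde\lambda:=\lambda+\frac{(N-3)^2}{4},
\label{2.1}\end{equation}
in $L^2(\bR_+)$. As in \cite{FTF}, the \emph{separated Hamiltonian} is the direct sum of self-adjoint versions of these operators.

If $\tilde\lambda<0$, every such version is unbounded from below \cite[Section 6]{FTF}. If $\tilde\lambda\ge0$, the minimal operator is non-negative by Hardy's inequality. Its deficiency indices are at most 1, and they vanish for $\tilde\lambda\ge1$. Its Friedrichs extension has the levels $2c(2m+1+\tilde\lambda^{1/2})$. Thus, for a lower bounded $H_\Omega$ and any radial boundary conditions, the separated Hamiltonian is bounded from below if and only if all $\tilde\lambda$ are non-negative.

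Put $x_{jl}=x_j-x_l$ and $\delta=\prod_{j<l}x_{jl}$. Let $s_{jl}$ be the transpositions and $s_i=s_{i,i+1}$. Let $C=\{x_1>\dots>x_N\}\subset X$ and $\Sigma=C\cap S^{N-2}$. The wall $F_i$ is the part of $\pa C$ where $x_i=x_{i+1}$ is the only coincidence. Near $F_i$ we use the distance $t$ from the wall and coordinates $z$ along it. The same notation serves on $\Sigma$, with $t$ the geodesic distance.

We identify $\Psi\in L^2(X)$ with
\begin{equation}
\psi(x)=\sum_{\pi\in S_N}\Psi(\pi x)\,\pi\ \in\ \bC[S_N],\qquad x\in C .
\label{2.2}\end{equation}
The particle permutations act by left multiplication. Right multiplication by $s_i$, denoted $R_i$, interchanges the two sides of each wall $\pi F_i$.

More generally, let $\psi$ take values in a finite dimensional Hilbert space $V$. Its typical form near $F_i$ is
\begin{equation}
\psi=t^{k}\phi_1(t,z)+t^{1-k}\phi_2(t,z),\qquad \phi_1,\phi_2\ \hbox{smooth and even in }t .
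\label{2.3}\end{equation}
We define the boundary values, as distributions on $F_i$, by
\begin{equation}
A=\lim_{t\to0}t^{-k}\psi,\qquad B=\frac1{1-2k}\lim_{t\to0}t^{2k}\pa_t(t^{-k}\psi).
\label{2.4}\end{equation}
For (\ref{2.3}) these are $\phi_1(0,z)$ and $\phi_2(0,z)$. A \emph{wall condition} consists of orthogonal projections $P_i$ and Hermitian matrices $h_i=P_ih_iP_i$ on $V$, and requires
\begin{equation}
(1-P_i)A=0,\qquad P_iB=-h_iA\qquad\hbox{on }F_i,\quad i=1,\dots,N-1 .
\label{2.5}\end{equation}
It is \emph{scale invariant} if all $h_i$ vanish.

By eqs.~(3.14), (4.1) and (4.10) of \cite{FTF}, the condition studied there is $(U-1)A+\ri\,3^{2k-1}(U+1)B=0$, where $A$ and $B$ list the values on the two sides of a wall. With $V=\bC[S_N]$ and $\Pi_i^\pm=\frac12(1\pm R_i)$, this becomes
\begin{equation}
\Pi_i^\pm B=-h_\pm\,\Pi_i^\pm A,\qquad h_\pm:=3^{2\nu-1}\tan\frac{\alpha\pm\beta}{2}.
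\label{2.6}\end{equation}
If $e^{\ri(\alpha\pm\beta)}=-1$, we set $h_\pm=-\infty$ and read (\ref{2.6}) as $\Pi_i^\pm A=0$. We adopt (\ref{2.6}), a special case of (\ref{2.5}), for every $N$. Calogero's choice $U=-{\bf 1}_2$ is $h_\pm=-\infty$. The free case $U=\sigma_1$ is $h_+=0$, $h_-=-\infty$, that is, the scale invariant condition with $P_i=\Pi_i^+$.

\section{The definition of the Hamiltonians $M^U$ and $H^U$}

Let $Z\subset\overline C$ be the set where at least three particles coincide. Let $\cL$ be the space of compactly supported Lipschitz functions on $\overline C$ that vanish near $Z$. With $w=\delta^{2k}$ and $w_i=\lim_{t\to0}t^{-2k}w$, set
\begin{equation}
\|u\|^2=\int_C w|u|^2,\qquad \|u\|_\pa^2=\sum_i\int_{F_i}w_i|u|^2 .
\label{3.1}\end{equation}
The weight $w$ is not locally integrable if $k\le-1/N$. Nevertheless, we prove in Appendix A that for all $|k|<\frac12$, $u\in\cL$ and $\epsilon>0$
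\begin{equation}
\|u\|_\pa^2\le K\bigl(\epsilon^{1-2k}\|\nabla u\|^2+\epsilon^{-1-2k}\|u\|^2\bigr).
\label{3.2}\end{equation}
Here and below $K$ denotes a constant independent of $u$ and $\epsilon$. We also prove there that subsets of $\cL$ on which $\|\nabla u\|+\|(1+r)u\|$ is bounded are precompact in $L^2(w)$. Applying these facts to $\chi(r)u(\Omega)$ with a fixed $\chi\in C_c^\infty(0,\infty)$ gives the same two facts on $\Sigma$, for $\epsilon\le1$.

Put $d_0=kN(N-1)/2$. On those $u\in\cL$ that satisfy $(1-P_i)u=0$ on $F_i$, consider the following forms, on $C$ and on $\Sigma$ respectively:
\begin{equation}
\begin{aligned}
q[u]&=\|\nabla u\|^2+c^2\|ru\|^2-(1-2k)\sum_i\int_{F_i}w_i\langle u,h_iu\rangle,\\
q_\Omega[u]&=\|\nabla u\|^2+d_0(d_0+N-3)\|u\|^2-(1-2k)\sum_i\int_{F_i}w_i\langle u,h_iu\rangle .
\end{aligned}
\label{3.3}\end{equation}
The requirement that $u$ vanish near $Z$ is a choice of Friedrichs type at the collisions of three or more particles. It is empty on $\Sigma$ if $N=3$.

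\medskip\noindent{\bf (I)} \emph{For every wall condition, the forms (\ref{3.3}) are bounded from below and closable. The associated self-adjoint operators have compact resolvents, and they act on $\psi=\delta^ku$ as $H$ and $H_\Omega$. Every element of their domains obeys (\ref{2.5}). Conversely, the domains contain all test functions supported away from the walls, and all functions (\ref{2.3}) that are supported near a point of $F_i$ and obey (\ref{2.5}).}

\medskip
Indeed, $\|\nabla u\|^2$ is closable because $w$ is smooth and positive in $C$. By (\ref{3.2}) the wall term has relative bound zero, so the KLMN theorem \cite[Theorem X.17]{RS} applies. The precompactness statement gives the compactness of the resolvents. The function $\delta^k$ is homogeneous of degree $d_0$ and satisfies $H\delta^k=c^2r^2\delta^k$. Hence
\begin{equation}
\begin{aligned}
\delta^{-k}H\delta^k&=-w^{-1}\dv w\nabla+c^2r^2,\\
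\delta^{-k}H_\Omega\delta^k&=-w^{-1}\dv w\nabla+d_0(d_0+N-3),
\end{aligned}
\label{3.4}\end{equation}
and the operators act as claimed.

Let $u$ belong to the operator domain. Near a point of $F_i$ the weight $w$ is integrable, and $u$, $\nabla u$ and $w^{-1}\dv w\nabla u$ lie in $L^2(w)$. By the divergence theorem, $w\pa_tu$ paired with a test function in $z$ has a limit as $t\to0$. Since $t^{-k}\delta^k$ is smooth, positive and even in $t$, the boundary values exist:
$A=w_i^{1/2}u|_{F_i}$ and $(1-2k)B=w_i^{-1/2}\lim w\pa_tu$.
The condition $(1-P_i)A=0$ survives the closure by (\ref{3.2}). For smooth $v$ supported near the point, Green's formula gives
\begin{equation}
q(v,u)-(\delta^kv,H\psi)=-(1-2k)\int_{F_i}w_i^{1/2}\langle v,B+h_iA\rangle ,
\label{3.5}\end{equation}
and likewise for $q_\Omega$. The left side vanishes whenever $v|_{F_i}$ takes values in the range of $P_i$. This proves (\ref{2.5}).

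For the converse, take $\psi$ as in (\ref{2.3}), so that $u=t^k\delta^{-k}(\phi_1+t^{1-2k}\phi_2)$. Replacing $t^{1-2k}$ by $\max(t^{1-2k}-\epsilon,0)$ approximates $u$ in the form norm by admissible elements of $\cL$. Moreover $H\psi\in L^2$, and the right side of (\ref{3.5}) vanishes for every admissible $v$. So $u$ is in the operator domain, and (I) is proved.

We denote the two operators belonging to (\ref{2.6}) by $H^U$ and $M^U$. They commute with the permutations and with the parity $x\mapsto-x$, since these preserve the forms. For $N=3$ our $M^U$ is a self-adjoint restriction of the self-adjoint operator $M^U$ of \cite{FTF}, so the two coincide.

In $H^U$ the parameters $h_\pm$ are constant along the walls of $C$, and the energy is bounded from below for every $U$. In the separated Hamiltonian built on $M^U$ they are effectively multiplied by $r^{1-2\nu}$, and a collapse can occur.

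\section{On the lower-boundedness of the energy}

Taking the infimum over scalar functions $u\in\cL$ on $\Sigma$, define
\begin{equation}
h_*=\inf\frac{\|\nabla u\|^2+\bigl(d_0+\frac{N-3}{2}\bigr)^2\|u\|^2}{(1-2k)\,\|u\|_\pa^2}.
\label{4.1}\end{equation}

\noindent{\bf (II)} \emph{The lowest eigenvalue of $M^U$ depends only on $\max(h_+,h_-)$, and it is attained on a bosonic or a fermionic state. For any radial boundary conditions, the separated Hamiltonian is bounded from below if and only if
\begin{equation}
\max(h_+,h_-)\le h_* .
\label{4.2}\end{equation}
If $\nu\ne1$, then $0<h_*<\infty$. For $N=3$,}
\begin{equation}
h_*=3^{2\nu-1}\,\frac{\Gamma(\frac32-\nu)}{\Gamma(\nu+\frac12)}\,
\frac{\Gamma(\frac\nu2)^2}{\Gamma(\frac{1-\nu}2)^2}.
\label{4.3}\end{equation}

To prove this, let $q^h$ be the form $q_\Omega$ for $V=\bC$, $P_i=1$ and $h_i=h$; for $h=-\infty$ take $P_i=0$. Let $\Lambda(h)$ be its lowest eigenvalue. For $u=\sum u_\pi\pi$ we have $|\Pi_i^+u|^2+|\Pi_i^-u|^2=\sum_\pi|u_\pi|^2$. Therefore
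\[
q_\Omega[u]\ge\sum_\pi q^h[u_\pi],\qquad h=\max(h_+,h_-).
\]
On the other hand, the choices $u_\pi=v$ and $u_\pi=\operatorname{sgn}(\pi)v$ give $N!\,q^{h_+}[v]$ and $N!\,q^{h_-}[v]$. Hence the lowest eigenvalue of $M^U$ is $\Lambda(h)$. By (\ref{4.1}), $\Lambda(h)\ge-(N-3)^2/4$ is equivalent to $h\le h_*$, and (\ref{4.2}) follows from Section 2.

Clearly $h_*<\infty$. By (\ref{3.2}), $h_*>0$ as soon as the numerator of (\ref{4.1}) is bounded below by a positive multiple of $\|u\|^2$. By compactness this can fail only if $d_0=-(N-3)/2$ and the constants belong to the form domain. For $\nu\ne1$ this requires $N\ge4$ and $k<0$. Near a point where exactly three particles coincide, the transverse radial measure is then $\varrho^{\gamma-1}d\varrho$ with $\gamma=2+6k<2$. The identity (\ref{A.3}) below shows that $\int w\varrho^{-2}|u|^2$ is locally finite on the form domain. This excludes the constants, so $h_*>0$.

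Now let $N=3$. The function $\Lambda$ is concave on $\bR$, hence continuous, and so $\Lambda(h_*)=0$. Since $q^h[|u|]\le q^h[u]$, there is a non-negative ground state. Adding its mirror image gives a ground state that is even about the midpoint of $\Sigma$. By eq.~(5.3) of \cite{FTF}, an even eigenfunction with eigenvalue $9\mu^2$ exists precisely if
\[
\frac{\Gamma(\frac{\nu+\mu}2)\Gamma(\frac{\nu-\mu}2)}{\Gamma(\frac{1-\nu+\mu}2)\Gamma(\frac{1-\nu-\mu}2)}
=\frac{\Gamma(\nu+\frac12)}{\Gamma(\frac32-\nu)}\,3^{1-2\nu}h .
\]
Setting $\mu=0$ gives (\ref{4.3}) and completes the proof.

For $N=3$, the eigenvalues belonging to the 2-dimensional representations of the symmetry group $D_6$ therefore impose no further condition on $U$. Up to four negative ones were found numerically in \cite{FTF}, and there are never more. In fact $q_\Omega\ge0$ on functions whose twelve values $A$ vanish. So the negative spectral subspace embeds equivariantly into $\bC^{12}$, the regular representation of $D_6$, which contains each of the two 2-dimensional representations twice.

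\section{The free case $U=\sigma_1$}

\noindent{\bf (III)} \emph{The choice $U=\sigma_1$ satisfies (\ref{4.2}) for all $N$ and $\nu$. As $\nu\to1$, the operator $M^{\sigma_1}$ tends to the Laplacian $-\Delta_\Omega$ of $S^{N-2}$ in the norm resolvent sense. With the Friedrichs radial condition, the energy levels thus tend to those of the oscillator, with the correct multiplicities.}

\medskip
The first claim holds because $\max(h_+,h_-)=0$. For the second we undo (\ref{2.2}). The form of $M^{\sigma_1}-d_0(d_0+N-3)$ becomes $\int_{S^{N-2}}|\delta|^{2k}|\nabla u|^2$. Its core consists of the Lipschitz functions on the whole sphere that vanish near the triple collisions. This core is independent of $k$. It is dense in $H^1(S^{N-2})$, since the excluded set has codimension 2.

Let $k_n\to0$, let $G_n$ be the resolvent of the shifted operator at $-1$, and let $f_n\to f$ weakly in $L^2$. Write $G_nf_n=|\delta|^{k_n}u_n$. Then $|\delta|^{k_n}u_n$ and $|\delta|^{k_n}\nabla u_n$ are bounded in $L^2$. Also $|\delta|^{\pm k_n}\to1$ in every $L^s$ with $s<\infty$. By H\"older's inequality, for each $p<2$ the $u_n$ are eventually bounded in $W^{1,p}(S^{N-2})$.

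Choose $p$ so close to 2 that $W^{1,p}$ embeds compactly into some $L^s$ with $s>2$. Along a subsequence, $u_n\to u$ weakly in $W^{1,p}$ and strongly in $L^s$. Hence $G_nf_n\to u$ in $L^2$. Moreover $u\in H^1$, because $\nabla u$ is the distributional limit of the bounded sequence $|\delta|^{k_n}\nabla u_n$. For $v$ in the core we can pass to the limit in
\[
\int|\delta|^{2k_n}(\nabla\bar v\cdot\nabla u_n+\bar vu_n)=\int|\delta|^{k_n}\bar vf_n ,
\]
and we obtain $u=Gf$ with $G=(1-\Delta_\Omega)^{-1}$. So $G_nf_n\to Gf$ in norm for every weakly convergent sequence $f_n$. As $G$ is compact, $\|G_n-G\|\to0$. Finally $d_0\to0$, which proves (III).

\section{An explicitly solvable case for any $N$}

\subsection{Preparations}

Put $[d]=\sin(\pi kd)/\sin(\pi k)$, with $[d]=d$ at $k=0$. The Hecke algebra is generated by idempotents $P_1,\dots,P_{N-1}$ subject to
\begin{equation}
P_iP_j=P_jP_i\quad(|i-j|>1),\qquad
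P_iP_{i+1}P_i-P_{i+1}P_iP_{i+1}=\frac{P_i-P_{i+1}}{4\cos^2\pi k}.
\label{6.1}\end{equation}
These are equivalent to the braid relations for
\begin{equation}
b_i=e^{\ri\pi k}P_i-e^{-\ri\pi k}(1-P_i).
\label{6.2}\end{equation}

For a Young diagram $\tau$ with $N$ boxes, let $V_\tau$ have the orthonormal basis $v_T$ labelled by the standard tableaux. The content of a box is its column number minus its row number. Let $d$ be the content of the box of $i+1$ in $T$ minus that of the box of $i$, and set
\begin{equation}
P_iv_T=\frac{[d+1]}{[2][d]}\,v_T+\frac{\sqrt{[d+1][d-1]}}{[2]\,[\,|d|\,]}\,v_{s_iT}.
\label{6.3}\end{equation}
We use the following result \cite[Section 2]{Wenzl}. If $[2],\dots,[N]$ are non-zero, then the Hecke algebra is semisimple, and (\ref{6.3}) is a complete list of its inequivalent irreducible representations.

For the rest of this section let $|k|<1/N$. Then $[2],\dots,[N]$ are positive, so the $P_i$ in (\ref{6.3}) are orthogonal projections. They are even and real-analytic in $k$. At $k=0$ they equal $\frac12(1+\tau(s_i))$, where $\tau(\cdot)$ is Young's orthogonal representation of $S_N$. The irreducible characters are linearly independent and continuous in $k$. This gives a \emph{rigidity} property: in a continuous family of representations over a subinterval of $(-1/N,1/N)$, the multiplicities of the $V_\tau$ are constant.

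Under $\bC[S_N]\cong\bigoplus_\tau V_\tau\otimes V_\tau$, the permutations act on the first factors and $R_i$ acts as $\tau(s_i)$ on the second. Hence
\begin{equation}
L^2(X)=\bigoplus_\tau V_\tau\otimes L^2(C,V_\tau).
\label{6.4}\end{equation}
In $L^2(C,V_\tau)$ we impose the scale invariant wall condition given by (\ref{6.3}). It agrees with $U=\sigma_1$ on bosons and fermions, and up to $O(k^2)$ in the other sectors. It relates only configurations that differ by a permutation, but in general it couples more than the two orderings adjacent to a wall.

The KZ equation
\begin{equation}
\pa_\xi L=kL\sum_{j<l}\frac{\xi_{jl}}{x_{jl}}\,\tau(s_{jl}),\qquad \xi\in X,
\label{6.5}\end{equation}
is flat. Fix $x^0\in C$, and let $L^0:C\to GL(V_\tau)$ be the solution with $L^0(x^0)=1$. It is entire in $k$.

For $x,\xi\in C$, (\ref{6.5}) gives $|\pa_\xi\log\|L^0\|\,|\le|k|\,\pa_\xi\log\delta$. Integrating from $x$ to $x+x^0$, and from $x^0$ to $x+x^0$, we get
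\begin{equation}
\|L^0(x)\|\le\left(\frac{\delta(x+x^0)^2}{\delta(x)\,\delta(x^0)}\right)^{|k|},
\label{6.6}\end{equation}
also for complex $k$. The function $|\delta|^{-2s}$ is locally integrable for $s<1/N$, this being the range of convergence of Mehta's integral \cite{FW}. So $L^0$ times any rapidly decreasing function lies in $L^2(C)$.

Suppose that a function $\psi$ on $C$ continues analytically along all complex paths avoiding $\delta=0$. Let $(\cM_i\psi)(x)$ be its value at $s_ix$ after continuation along the standard braid, which near $F_i$ is $t\mapsto e^{\ri\theta}t$, $0\le\theta\le\pi$. The operators $\cM_i$ satisfy the braid relations and commute with constant matrices.

The function $(\cM_iL^0)\tau(s_i)$ again solves (\ref{6.5}). It therefore equals $b_i'L^0$ for a constant matrix $b_i'$, and the $b_i'$ satisfy the braid relations. By Appendix B, near $F_i$ we have $L^0=\Phi_0(z)\,t^{k\tau(s_i)}Y(t,z)$ with $Y(-t,z)=\tau(s_i)Y(t,z)\tau(s_i)$. Consequently $b_i'$ has the form (\ref{6.2}) with the constant idempotent
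\[
P_i'=\Phi_0\,\tfrac12(1+\tau(s_i))\,\Phi_0^{-1}.
\]
The $P_i'$ satisfy (\ref{6.1}), are analytic in $k$, and equal the $P_i$ at $k=0$. By rigidity, $P_i=GP_i'G^{-1}$ for some invertible $G$. The intertwiners form a line that is the kernel of a real-analytic linear system of constant rank. So we may take $G$ real-analytic in $k$, with $G=1$ at $k=0$. We set $L=GL^0$.

Call $f:X\to V_\tau$ \emph{equivariant} if $f(\pi x)=\tau(\pi)f(x)$ for all $\pi\in S_N$, and define
\begin{equation}
\cD_\tau=\{\,Lf|_C : f\ \hbox{an equivariant Schwartz function}\,\}.
\label{6.7}\end{equation}
This subspace of $L^2(C,V_\tau)$ contains $C_c^\infty(C,V_\tau)$. By (\ref{B.3}), its elements have the form (\ref{2.3}) near $F_i$, with
\begin{equation}
P_i\phi_1=\phi_1,\qquad P_i\phi_2=0 .
\label{6.8}\end{equation}
In particular they obey the wall condition.

Finally, we need the Dunkl operators \cite{DP}
\begin{equation}
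\sD_\xi=\pa_\xi-k\sum_{j<l}\frac{\xi_{jl}}{x_{jl}}\,s_{jl},
\label{6.9}\end{equation}
where $s_{jl}$ acts on the argument. They commute with each other. If $\sD^2$ is the sum of their squares over an orthonormal basis of $X$, then $H=-\sD^2+c^2r^2$ on symmetric functions.

Extend $L$ to all chambers by $L(\pi x)=L(x)\tau(\pi)^{-1}$. Then (\ref{6.5}) holds in every chamber, and $Lf$ is symmetric for equivariant $f$. As in \cite{BV}, for any $f$ we have $\sD_\xi(Lf)=L\,D_\xi f$, where
\begin{equation}
D_\xi f=\pa_\xi f+k\sum_{j<l}\xi_{jl}\,\tau(s_{jl})\frac{f(x)-f(s_{jl}x)}{x_{jl}}.
\label{6.10}\end{equation}
The operators $D_\xi$ are continuous on the Schwartz space and lower the degree of polynomials by one. Hence $H(Lf)=L(-D^2+c^2r^2)f$ for equivariant $f$, and $H$ maps $\cD_\tau$ into itself.

\subsection{Eigenvalues and eigenvectors}

\noindent{\bf (IV)} \emph{Let $|\nu-1|<1/N$. Then $H$ is essentially self-adjoint on $\cD_\tau$. Its closure $H_\tau$ has the complete set of eigenfunctions
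\begin{equation}
\psi_p=e^{-cr^2/2}\,L\,e^{-D^2/(4c)}p ,
\label{6.11}\end{equation}
where $p$ runs over a homogeneous basis of the equivariant polynomials. The eigenvalues, with their multiplicities, are given by (\ref{1.3}). The operator $\bigoplus_\tau1\otimes H_\tau$ on (\ref{6.4}) is a permutation invariant self-adjoint extension of $H$ on $C_c^\infty(X\setminus\{\delta=0\})$. It is norm resolvent continuous in $\nu$, and at $\nu=1$ it is the harmonic oscillator.}

\medskip
We first show that $H$ is symmetric on $\cD_\tau$. By (\ref{6.6}) and density, it suffices to take $\psi=Lf$ and $\tilde\psi=L\tilde f$ with $f,\tilde f$ of compact support. On symmetric functions $\sD_\xi=\pa_\xi-k\,\pa_\xi\log|\delta|$. So the current is
\[
J_\xi=\langle\psi,\pa_\xi\tilde\psi\rangle-\langle\pa_\xi\psi,\tilde\psi\rangle
=\langle Lf,LD_\xi\tilde f\rangle-\langle LD_\xi f,L\tilde f\rangle ,
\]
and $|J|\le K\delta^{-2|k|}$. The quantity that must vanish is
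\[
I(k)=(H\psi,\tilde\psi)-(\psi,H\tilde\psi)=\int_C\dv J .
\]
Near $F_i$, the terms of $J$ that mix $\phi_1$ and $\phi_2$ vanish by (\ref{6.8}), because $P_i$ is orthogonal. The normal component of $J$ is therefore $O(t^{1+2k}+t^{3-2k})$, and the walls carry no flux.

Let $\chi_\epsilon$ be a cutoff that vanishes within distance $\epsilon$ of the faces of $C$ of codimension at least 2, equals 1 beyond distance $2\epsilon$, and satisfies $|\nabla\chi_\epsilon|\le K/\epsilon$. Then
\[
\int_C\chi_\epsilon\dv J=-\int_C\nabla\chi_\epsilon\cdot J .
\]
On the support of $J$, the functions $\nabla\chi_\epsilon$ are bounded in $L^2$ and are supported on sets of volume $O(\epsilon^2)$. If $|k|<1/(2N)$, then $J\in L^2$, and the right side tends to zero. Thus $I(k)=0$ for these $k$.

Now keep $f$ and $\tilde f$ fixed. The integrand of $I(k)$ extends holomorphically in $k$ to a neighbourhood of $(-1/N,1/N)$. There it has a locally uniform integrable bound, by (\ref{6.6}). So $I$ is real-analytic, and it vanishes on the whole interval.

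Next we verify the eigenvalue equation. In orthonormal coordinates $\zeta_a$ on $X$, the reflection terms cancel in
\[
\sum_a(\sD_a\zeta_a+\zeta_a\sD_a)=2x\cdot\pa+N-1 .
\]
The central element $\sum_{j<l}s_{jl}$ acts on $V_\tau$ as the sum of the contents, which is $n(\tau')-n(\tau)$. By (\ref{6.5}), $L$ is therefore homogeneous of degree $k(n(\tau')-n(\tau))$. It follows that, for equivariant $f$,
\[
H\bigl(e^{-cr^2/2}Lf\bigr)=e^{-cr^2/2}L\Bigl[-D^2+2c\Bigl(x\cdot\pa+\frac{N-1}2+k\bigl(n(\tau')-n(\tau)\bigr)\Bigr)\Bigr]f .
\]
Since $[x\cdot\pa,D^2]=-2D^2$, the function (\ref{6.11}) has the eigenvalue
\[
2c\Bigl(\deg p+\frac{N-1}2+k\bigl(n(\tau')-n(\tau)\bigr)\Bigr).
\]
The equivariant polynomials on $\bR^N$ have the Hilbert series $y^{n(\tau)}\prod_\square(1-y^{\ell_\square})^{-1}$ \cite{Stanley}. Removing the centre of mass cancels one factor with $\ell_\square=1$. This gives (\ref{1.3}).

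To prove completeness, let $\phi\in L^2(C,V_\tau)$ be orthogonal to all $\psi_p$. The operator $e^{-D^2/(4c)}$ is a bijection of the equivariant polynomials. So $\phi$ is orthogonal to $e^{-cr^2/2}Lp$ for every equivariant polynomial $p$. Extend $L^*\phi$ equivariantly to a function $F$ on $X$. Averaging over $S_N$ shows that all moments of $e^{-cr^2/2}F$ vanish. By (\ref{6.6}), $e^{-cr^2/4}F$ is integrable, so the Fourier transform of $e^{-cr^2/2}F$ is entire and hence zero. Thus $F=0$, and $\phi=0$ because $L$ is invertible.

A symmetric operator whose domain contains a complete set of eigenvectors is essentially self-adjoint. The $\psi_p$ are linearly independent, so the multiplicities are as stated. They depend continuously on $k$ in $L^2$ by dominated convergence, and the eigenvalues tend to infinity with $\deg p$ uniformly in $k$. This gives the norm resolvent continuity. At $k=0$ we have $L=1$, and the domains (\ref{6.7}) assemble to the Schwartz space of $X$. The proof of (IV) is complete.

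Parity invariance can be arranged as well. Let $\pi_0$ be the order reversing permutation. In each sector, parity acts by $\psi(x)\mapsto\tau(\pi_0)\psi(-\pi_0x)$. If $x^0=-\pi_0x^0$, then $\tau(\pi_0)L^0(-\pi_0x)\tau(\pi_0)=L^0(x)$, and conjugation by $\tau(\pi_0)$ permutes the $P_i'$. Up to a factor, $G^*G$ is the only scalar product making the $P_i'$ symmetric, so it commutes with $\tau(\pi_0)$. Replacing $G$ by $(G^*G)^{1/2}$ conjugates $H_\tau$ by a constant unitary matrix and makes $\cD_\tau$ parity invariant.

For $\tau=(1^N)$, formula (\ref{1.3}) is Calogero's spectrum. For $N=3$ and $\tau=(2,1)$ it gives $E=2c(2+m_1+3m_2)$, which is the type 2 spectrum of \cite[Section 7.3]{FTF} with $\frac1\pi\arccos(\frac12\cos\pi\nu)$ replaced by $\frac23$. For $\nu>1$ the bosonic ground state $\delta^ke^{-cr^2/2}$ is more singular at $Z$ than the choice made in Section 3 allows. This is why its energy is linear in $1-\nu$, whereas $|1-\nu|$ appears in \cite{FTF}.

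\section{The range of integrability}

At $c=0$, the commuting integrals of the model are the operators $\eta(\sD)$ acting on symmetric functions, where $\eta$ is an $S_N$-invariant polynomial \cite{DP}. By a \emph{joint eigenfunction} we mean a smooth $\psi:C\to V$ whose symmetric extension to all chambers satisfies $\eta(\sD)\psi=\eta(\mathbf p)\psi$ for all such $\eta$, with some complex $\mathbf p$. No growth condition is imposed.

We call a scale invariant wall condition \emph{integrable} if the values of the joint eigenfunctions that obey it span $V$. This is a weak requirement. A Bethe ansatz description of the scattering needs such an eigenfunction for all generic momenta and every incoming amplitude.

\medskip\noindent{\bf (V)} \emph{(a) An integrable wall condition satisfies (\ref{6.1}). For $|k|<1/N$ the converse holds too.}

\emph{(b) If $\nu\ne1$, every joint eigenfunction obeying the condition $U=\sigma_1$ is the sum of a bosonic and a fermionic one. In particular, $U=\sigma_1$ is not integrable.}

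\emph{(c) Consider a continuous family of integrable wall conditions on $\bC[S_N]$, defined on an interval containing $\nu=1$ and free at $\nu=1$. For $|\nu-1|<1/N$ it is unitarily equivalent to the family of Section 6. If $N\ge4$, the interval is contained in $[1-\frac1N,1+\frac1N]$.}

\medskip
To prove (a), let $\psi$ be a joint eigenfunction obeying the wall condition. We pass to a first order system as in \cite{MC}. Let $R$ be the finite dimensional quotient of the polynomial algebra by the ideal generated by all $\eta-\eta(\mathbf p)$. Define $\Phi(x):R\to V$ by $\Phi(x)\theta=(\theta(\sD)\psi)(x)$. By (\ref{6.9}), $\Phi$ solves (\ref{B.1}), with $\mu_\xi$ the multiplication by $\xi$. Since $\psi=\Phi\cdot1$, Appendix B shows that $\psi$ continues analytically along all paths avoiding $\delta=0$, and that it has the form (\ref{2.3}) with analytic $\phi_1$ and $\phi_2$.

Insert (\ref{2.3}) into the Schr\"odinger equation at $c=0$. The powers $t^{k+2j}$ and $t^{1-k+2j}$ are distinct. For $\sigma=k$ or $1-k$, the coefficient of $t^{\sigma+2j}$ appears in the recursion with the factor $2j(2j+2\sigma-1)$, which is non-zero for $j\ge1$. So all Taylor coefficients of $\phi_1$ and $\phi_2$ arise from $A$ and $B$, respectively, by scalar differential operators in $z$. The wall condition therefore implies (\ref{6.8}), and hence
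\[
\cM_i\psi=b_i\psi .
\]
Let $V_\psi$ be the span of the values of $\psi$. Every continuation of $\psi$ takes values in $V_\psi$, so this space is invariant under the $b_i$. Moreover $\cM_i\cM_j\psi=b_jb_i\psi$, and similarly for longer products. The braid relations of the $\cM_i$ thus imply (\ref{6.1}) on $V_\psi$. If the spaces $V_\psi$ span $V$, then (\ref{6.1}) holds on $V$.

For the converse we may assume $V=V_\tau$. Let $p$ be a non-zero equivariant polynomial of minimal degree. Then $\eta(D)p=0$ for every invariant $\eta$ without constant term. So $Lp$ is a joint eigenfunction obeying the wall condition, and $V_{Lp}=V_\tau$ by irreducibility.

For (b), note that $P_i=\Pi_i^+$ satisfies (\ref{6.1}) with $4$ in place of $4\cos^2\pi k$. Subtracting the two relations gives $(P_i-P_{i+1})V_\psi=0$ if $k\ne0$. All $R_i$ then coincide on $V_\psi$, which leaves only the trivial and the sign representation.

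The first part of (c) follows from (a) and rigidity, since equivalent representations by orthogonal projections are unitarily equivalent. For the second part, let $N\ge4$, and suppose that the interval contains a value with $\frac1N<|k|<\frac1{N-1}$. Consider the space
\[
\{v:\ P_1v=\dots=P_{N-3}v=v,\quad P_{N-1}v=0\}.
\]
At $k=0$ its dimension is $N(N-1)/2$. Apply rigidity, with $N-2$ in place of $N$, to $P_1,\dots,P_{N-3}$ acting on the kernel of $P_{N-1}$. It shows that this dimension is the same at our value of $k$.

At this value $[2],\dots,[N-1]$ are positive and $[N]<0$. So the representation is still a direct sum of the representations (\ref{6.3}). A vector of $V_\tau$ fixed by $P_1,\dots,P_{N-3}$ is a combination of tableaux having $1,\dots,N-2$ in the first row. If $\tau=(N)$ or $\tau=(N-2,2)$, it is fixed by $P_{N-1}$ as well. Hence one of the hooks $(N-1,1)$ and $(N-2,1,1)$ must occur. Each of them has a standard tableau $T$ with $N-1$ at the foot of the first column and $N$ at the end of the first row, so that $d=N-1$ for $i=N-1$.

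In such a summand, the vectors $v_T$ are orthogonal for the scalar product of $V$. Indeed, for two different tableaux the entries $1,\dots,j$ fill different diagrams for some $j$. The two vectors then lie in inequivalent irreducible representations of the $*$-algebra generated by $P_1,\dots,P_{j-1}$. Now (\ref{6.3}) gives
\[
\frac{\langle v_T,P_{N-1}v_T\rangle}{\langle v_T,v_T\rangle}=\frac{[N]}{[2][N-1]}<0 ,
\]
which is impossible for an orthogonal projection. This proves (V).

\section{Conclusion}

The 2-parameter family of quantizations of \cite{FTF} exists for every particle number on the whole range $\frac12<\nu<\frac32$, and the single inequality (\ref{4.2}) decides which members are permissible. The free case has two analogues for general $N$. The literal one, $U=\sigma_1$, is local and exists for all $\nu$, but it is not integrable. Its Hecke deformation is explicitly solvable for $|\nu-1|<1/N$, and for $N\ge4$ no larger open interval is possible within the class considered in (V).

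Several questions remain. For $N\ge4$ the number $h_*$ is given only by the variational formula (\ref{4.1}). We have not computed the mixed symmetry levels of $M^{\sigma_1}$ for $N\ge4$, and (V) does not exclude closed formulae for them, as the case $N=3$ shows. We have not analyzed the spectrum at the endpoints $|\nu-1|=1/N$, nor classified the further boundary conditions that can be imposed at multiple collisions.

\appendix

\section{Estimates near multiple collisions}

It suffices to treat scalar functions. Put $a=1+2k\in(0,2)$ and $\rho=\min_j(x_j-x_{j+2})$, so that $Z=\{\rho=0\}$. We first prove the Hardy type inequality
\begin{equation}
\int_Cw\rho^{-a}|u|^2\le K\bigl(\epsilon^{2-a}\|\nabla u\|^2+\epsilon^{-a}\|u\|^2\bigr),
\qquad u\in\cL,\quad\epsilon>0 .
\label{A.1}\end{equation}
We use induction on $N$. For $N\le2$ we set $\rho^{-a}=0$, and there is nothing to prove.

At a point of $\overline C\setminus\{0\}$ the particles form clusters of fewer than $N$ coinciding ones. Near this point, $C$ is the orthogonal product of the chambers of the clusters and a Euclidean factor. The weight $w$ is comparable to the product of the cluster weights, and $\rho^{-a}$ is at most a constant plus the sum of the corresponding cluster functions. If $\chi$ is a cutoff near the point, then $\chi u$, as a function of the internal coordinates of one cluster, belongs to the class $\cL$ of that cluster. The induction hypothesis and Fubini's theorem give (\ref{A.1}) for $\chi u$ and $\epsilon\le1$.

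Cover the shell $1\le r\le2$ by finitely many such neighbourhoods and rescale. The terms containing $\nabla\chi$ are absorbed because $\epsilon^{2-a}\le\epsilon^{-a}$. We obtain, for $0<\ell\le R$,
\begin{equation}
\int_{R\le r\le2R}w\rho^{-a}|u|^2\le K\int_{R/2<r<4R}w\bigl(\ell^{2-a}|\nabla u|^2+\ell^{-a}|u|^2\bigr).
\label{A.2}\end{equation}
Take $\ell=\min(1,R)$ and sum over $R=2^j$, $j\in\mathbf Z$. The left side of (\ref{A.1}) is then bounded by $K\int w(|\nabla u|^2+|u|^2+r^{-a}|u|^2)$.

It remains to control the last term for $r\le1$. Along a ray the measure is $r^{\gamma-1}dr$, where $\gamma=N-1+2d_0$ may have either sign. Let $f$ be Lipschitz, vanishing near $r=0$ and for $r\ge2$, and put $v=r^{\gamma/2-1}f$. Integration by parts gives
\begin{equation}
\int|f'|^2r^{\gamma-1}dr=\int|v'|^2r\,dr+\Bigl(\frac\gamma2-1\Bigr)^2\int|f|^2r^{\gamma-3}dr .
\label{A.3}\end{equation}
By the Cauchy--Schwarz inequality, $|v(r)|^2\le\log(2/r)\int|v'|^2r\,dr$. Since $a<2$, it follows that
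\[
\int|f|^2r^{\gamma-1-a}dr=\int_0^2|v|^2r^{1-a}dr\le K\int|f'|^2r^{\gamma-1}dr .
\]
We apply this to $u$ times a radial cutoff, which is allowed because $0\in Z$. This proves (\ref{A.1}) for $\epsilon=1$, and scaling gives all $\epsilon$.

To derive (\ref{3.2}), use the coordinates $y_j=x_j-x_{j+1}$. From $z\in F_i$, move along the segment $0<y_i<\ell:=\min(\epsilon,\rho(z))$ with the other $y_j$ fixed. Apart from $y_i$ itself, every factor of $\delta$ that varies on this segment is at least $\rho(z)$ at $z$, so it changes by at most a factor 2. Thus $w$ is comparable to $y_i^{2k}w_i(z)$ on the segment, and $\rho\le2\rho(z)$ there. In one variable,
\begin{equation}
|f(y)-f(y')|^2\le\Bigl|\int_y^{y'}s^{-2k}ds\Bigr|\int_0^\ell s^{2k}|f'|^2ds .
\label{A.4}\end{equation}
Setting $y'=0$ and averaging against $y^{2k}dy$ gives
\[
|f(0)|^2\le K\int_0^\ell y^{2k}\bigl(\ell^{2-a}|f'|^2+\ell^{-a}|f|^2\bigr)dy .
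\]
Multiply by $w_i(z)$, integrate over $F_i$, and use $\ell^{2-a}\le\epsilon^{2-a}$ and $\ell^{-a}\le\epsilon^{-a}+2^a\rho^{-a}$. Then (\ref{3.2}) follows from (\ref{A.1}).

Finally, consider a subset of $\cL$ on which $\|\nabla u\|+\|(1+r)u\|$ is bounded. By (\ref{A.1}), the part of $\|u\|^2$ coming from $\{\rho<\epsilon\}\cup\{r>1/\epsilon\}$ tends to zero uniformly as $\epsilon\to0$. The rest of $\overline C$ is covered by finitely many boxes in the variables $y_j$, on which $w$ is comparable to $\prod_jy_j^{2k}$. On an interval, the form $\int y^{2k}|f'|^2$ has discrete spectrum in $L^2(y^{2k}dy)$, by (\ref{A.4}) and the Arzel\`a--Ascoli theorem. So does the sum of these forms on a box. This proves the precompactness.

\section{KZ type equations near a wall}

Let $R$ be a finite dimensional representation of $S_N$. Let $\xi\mapsto\mu_\xi\in\operatorname{End}R$ be linear, with $\pi\mu_\xi\pi^{-1}=\mu_{\pi\xi}$. Suppose that $|k|<\frac12$ and that $\Phi:C\to\operatorname{Hom}(R,V)$ solves
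\begin{equation}
\pa_\xi\Phi=\Phi\Bigl(k\sum_{j<l}\frac{\xi_{jl}}{x_{jl}}\,s_{jl}+\mu_\xi\Bigr).
\label{B.1}\end{equation}
The coefficients are holomorphic where $\delta\ne0$. Solving the linear ordinary equations along straight segments shows that $\Phi$ is analytic and continues along every complex path avoiding $\delta=0$.

Near $F_i$, with $s=s_i$, the equation in the normal direction reads $\pa_t\Phi=\Phi\,(ks/t+Q(t,z))$. Here $Q$ is analytic and $Q(-t,z)=-sQ(t,z)s$. The product $t^{ks}Y$ solves this equation if
\[
\pa_tY=\frac kt\,[Y,s]+YQ .
\]
The map $Y\mapsto k[Y,s]$ has its eigenvalues among $0,\pm2k$, none of which is a positive integer. By the Frobenius method \cite[Chapter 4]{CL}, there is a unique solution analytic in $(t,z)$ with $Y(0,z)=1$. The function $sY(-t,z)s$ is another such solution. Therefore
\begin{equation}
\Phi=\Phi_0(z)\,t^{ks}\,Y(t,z),\qquad Y(-t,z)=sY(t,z)s ,
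\label{B.2}\end{equation}
with analytic $\Phi_0$.

Let $f$ be a smooth $R$-valued function with $f(sx)=sf(x)$. Then $Yf$ has the same property. So $f_+=\frac12(1+s)Yf$ is even in $t$, and $f_-=\frac12(1-s)Yf$ is odd. Hence
\begin{equation}
\Phi f=t^k\,\Phi_0f_+\;+\;t^{1-k}\,\Phi_0\frac{f_-}{t}.
\label{B.3}\end{equation}
This has the form (\ref{2.3}), with analytic $\phi_1$ and $\phi_2$ if $f$ is analytic.

\begin{thebibliography}{99}

\bibitem{Cal} F. Calogero, J. Math. Phys. 10 (1969) 2191; J. Math. Phys. 12 (1971) 419.

\bibitem{FTF} L. Feh\'er, I. Tsutsui and T. F\"ul\"op, Inequivalent quantizations of the three-particle Calogero model constructed by separation of variables, arXiv:math-ph/0412095.

\bibitem{YT} N. Yonezawa and I. Tsutsui, Inequivalent quantizations of the $N=3$ Calogero model with scale and mirror-$S_3$ symmetry, arXiv:hep-th/0510106.

\bibitem{BGG} B. Basu-Mallick, P.K. Ghosh and K.S. Gupta, Inequivalent quantizations of the rational Calogero model, arXiv:hep-th/0208132.

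\bibitem{Veigy} A. Dasni\`eres de Veigy, On the solution of the Calogero model and its generalization to the case of distinguishable particles, arXiv:hep-th/9603050.

\bibitem{LLP} E. Langmann, A. Laptev and C. Paufler, Singular factorizations, self-adjoint extensions and applications to quantum many-body physics, J. Phys. A 39 (2006) 1057.

\bibitem{Ohya} S. Ohya, Discrete scale-invariant boson-fermion duality in one dimension, arXiv:2110.09723.

\bibitem{BV} L. Brink and M.A. Vasiliev, Representations of the $S_N$-extended Heisenberg algebra and relations between Knizhnik--Zamolodchikov equations and quantum Calogero model, arXiv:hep-th/9310018.

\bibitem{Dunkl} C.F. Dunkl, Vector-valued Jack polynomials and wavefunctions on the torus, arXiv:1702.02109.

\bibitem{SA} S. Shelley-Abrahamson, The Dunkl weight function for rational Cherednik algebras, arXiv:1803.00440.

\bibitem{Opdam} E.M. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, Compositio Math. 85 (1993) 333.

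\bibitem{MC} A. Matsuo, Invent. Math. 110 (1992) 95; I. Cherednik, Adv. Math. 106 (1994) 65.

\bibitem{Wenzl} H. Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. 92 (1988) 349.

\bibitem{ES} P. Etingof and E. Stoica, with an appendix by S. Griffeth, Unitary representations of rational Cherednik algebras, Represent. Theory 13 (2009) 349.

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics II, Academic Press, 1975.

\bibitem{FW} P.J. Forrester and S.O. Warnaar, The importance of the Selberg integral, Bull. Amer. Math. Soc. 45 (2008) 489.

\bibitem{DP} C.F. Dunkl, Trans. Amer. Math. Soc. 311 (1989) 167; A.P. Polychronakos, Phys. Rev. Lett. 69 (1992) 703.

\bibitem{Stanley} R.P. Stanley, Invariants of finite groups and their applications to combinatorics, Bull. Amer. Math. Soc. 1 (1979) 475.

\bibitem{CL} E.A. Coddington and N. Levinson, Theory of Ordinary Differential Equations, McGraw-Hill, 1955.

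\end{thebibliography}

\end{document}
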